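\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Rel}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\title{Convex hypersurface approximation with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an equivariant form of the convex approximation theorem of Breen, Christian, Honda and Huang. If a finite group acts on a contact manifold, then every closed invariant hypersurface whose two sides are preserved can be $C^0$-approximated by invariant Weinstein convex ones. For an arbitrary compact Lie group the same holds along the zero level of the moment map, also in relative form. It fails away from that level, and for circle actions the symplectic camel theorem obstructs it even when topology does not. As an application, convex approximation holds in contact orbifolds of every dimension.
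\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex hypersurfaces and group actions}

A hypersurface in a contact manifold is \emph{convex} if some contact vector field is transverse to it. The notion goes back to Eliashberg and Gromov \cite{EG} and to Giroux \cite{Gi91}, who showed that closed convex surfaces are $C^\infty$-dense in dimension three. In higher dimensions the basic existence result, due to Honda and Huang and revised jointly with Breen and Christian, says that every closed hypersurface can be $C^0$-approximated by a Weinstein convex one \cite[Theorem 1.4]{BCHH}. Eliashberg and Pancholi gave a second proof \cite{EP}, and Chaidez showed that $C^0$ cannot be replaced by $C^2$ \cite{Ch}.

We ask whether the approximation can be made to respect symmetries. A transverse contact vector field can be averaged over a compact group, but a hypersurface cannot. Moreover, the plugs of \cite{BCHH,EP} are not symmetric, so they cannot be inserted at points with isotropy. To our knowledge, earlier results are confined to dimension three. The closest is that of \"Ozt\"urk and Salepci \cite{OS}, who construct convex surfaces invariant under an involution reversing the contact form. See also \cite{He} for contact $3$-orbifolds.

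Throughout, $(M^{2n+1},\xi)$ is a cooriented contact manifold, and $G$ is a compact Lie group acting on $M$ and preserving $\xi$. Each element either preserves or reverses the coorientation of $\xi$, according to a character $\chi:G\to\{\pm1\}$. Put $G_+=\ker\chi$. By averaging, choose a contact form with $g^*\alpha=\chi(g)\alpha$. The \emph{moment map} $\mu:M\to\mathfrak g^*$ is given by $\langle\mu,\zeta\rangle=\alpha(\zeta_M)$, where $\zeta_M$ is the vector field generated by $\zeta$. Its zero level
\[
Z=\mu^{-1}(0)
\]
is the union of the orbits tangent to $\xi$. If $G$ is finite, then $Z=M$.

A \emph{$G$-hypersurface} is a properly embedded invariant hypersurface with an invariant coorientation. Such a coorientation is plainly necessary for the existence of an invariant transverse vector field. Approximation always means approximation by images under compactly supported, $C^0$-small ambient isotopies.

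\begin{definition}
Let $C\subset M$ be compact and invariant. A $G$-hypersurface $\Sigma$ is \emph{Weinstein convex along $C$} if:
\begin{enumerate}
\item[(W1)] some invariant contact vector field is positively transverse to $\Sigma$ along $\Sigma\cap C$;
\item[(W2)] near $\Sigma\cap C$, the characteristic foliation is gradient-like for a function $\phi$ such that $\phi\circ g=\chi(g)\phi$ and all critical orbits of $\phi$ are Morse--Bott nondegenerate.
\end{enumerate}
If (W2) holds, we say that $\Sigma$ is \emph{Morse along $C$}.
\end{definition}

As in \cite{CE}, a vector field $X$ is gradient-like for $\phi$ if $X\phi\ge\delta(|X|^2+|d\phi|^2)$ for some $\delta>0$. When $G$ is finite and $C\supset\Sigma$, the definition gives Weinstein convexity in the usual sense, with equivariant Weinstein structures on $R_\pm(\Sigma)$; see Remark~\ref{rmk:weinstein}.

\subsection{Main results}

\begin{theorem}\label{thm:finite}
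If $G$ is finite, then every closed $G$-hypersurface can be made Weinstein convex, with an invariant transverse contact vector field, by an arbitrarily $C^0$-small equivariant isotopy.
\end{theorem}

There is no hypothesis on the stabilizers or on the dimension, and the case of the trivial group is \cite[Theorem 1.4]{BCHH}. Theorem~\ref{thm:finite} follows from the next theorem by taking $A=\emptyset$ and letting $C$ be a compact invariant neighborhood of $\Sigma$.

\begin{theorem}\label{thm:main}
Let $G$ be any compact Lie group, let $A\subset C\subset Z$ be compact invariant sets, and let $\Sigma$ be a $G$-hypersurface which is Weinstein convex along $A$. Then an arbitrarily $C^0$-small equivariant isotopy, with compact support disjoint from $A$, makes $\Sigma$ Weinstein convex along $C$. If $\Sigma$ is transverse to the $G_+$-orbit type strata of $Z$, the isotopy can be chosen to preserve $Z$.
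\end{theorem}

One would like to drop the condition $C\subset Z$. This is impossible for every group of positive dimension.

\begin{theorem}\label{thm:sharp}
Suppose that $M$ is connected and that the action is effective and not transitive. Then every invariant open set not contained in $Z$ contains a closed $G$-hypersurface which cannot be $C^0$-approximated by invariant convex ones. Consequently, all closed $G$-hypersurfaces admit invariant convex approximations if and only if $G$ is finite.
\end{theorem}

The examples in Theorem~\ref{thm:sharp} are elementary, and one might still hope for an $h$-principle that excludes them by a topological condition. There is none.

\begin{theorem}\label{thm:camel}
Let $n\ge2$, and let $S^1$ act on the standard contact sphere $S^{2n+1}\subset\C^{n+1}$ by rotating one coordinate. There is an invariant Weinstein convex $2n$-sphere, and an equivariant isotopy supported away from $Z$, which carries it to a sphere that cannot be $C^0$-approximated by invariant convex hypersurfaces.
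\end{theorem}

By Theorem~\ref{thm:finite}, the latter sphere does have $\mathbb Z/k$-invariant convex approximations for every $k$. Example~\ref{ex:sides} shows that the invariant coorientation is also needed, even if the transverse vector field is not required to be invariant. We do not treat the equivariant analogues of the results of \cite{BCHH} on families and bypasses.

\begin{remark}
Our proof follows the strategy of \cite{BCHH,EP}: block the characteristic foliation by a barricade in the sense of Wilson \cite{Wi}, using plugs with small holonomy. We carry this out on the strata of $Z/G_+$, one at a time. We also give a new construction of the plug, from periodic blocks over the Heisenberg group. It needs no induction on the dimension, and it makes the paper independent of the nonequivariant theorem.
\end{remark}

\subsection{Applications}

In an orbifold, hypersurfaces, coorientations and conditions (W1), (W2) are understood equivariantly in each chart. The orbifolds below need not be quotients of manifolds by finite groups, and for this we need the positive-dimensional case of Theorem~\ref{thm:main}.

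\begin{corollary}\label{cor:orbifold}
Every closed cooriented hypersurface in an effective orbifold with a cooriented contact structure can be $C^0$-approximated by a Weinstein convex one.
\end{corollary}

\begin{corollary}\label{cor:real}
Let $\iota$ be an involution of $M$ with $\iota^*\alpha=-\alpha$. Every closed invariant hypersurface with an invariant coorientation can be $C^0$-approximated by an invariant Weinstein convex one on which $\iota$ induces a Weinstein isomorphism $R_+\to R_-$. Also, closed cooriented hypersurfaces have convex $C^0$-approximations when the contact structure is not coorientable.
\end{corollary}

\noindent\emph{Organization.} Section~\ref{sec:criterion} gives a dynamical criterion for (W1) and (W2), and Section~\ref{sec:plug} constructs the plug. Theorem~\ref{thm:main} is proved in Section~\ref{sec:approx}, Theorems~\ref{thm:sharp} and~\ref{thm:camel} in Section~\ref{sec:obstructions}, and the corollaries in Section~\ref{sec:applications}.

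\section{An equivariant convexity criterion}\label{sec:criterion}

\subsection{Characteristic vector fields}

Let $R$ be the Reeb field. The contact vector field $X_f$ of a function $f$ is defined by $\alpha(X_f)=f$ and $i_{X_f}d\alpha=(Rf)\alpha-df$. Skew-symmetry of $d\alpha$ gives
\[
X_uf+X_fu=u\,Rf+f\,Ru .
\]
For $u=\langle\mu,\zeta\rangle$ we have $X_u=\zeta_M$ and $Ru=0$. Hence
\begin{equation}\label{eq:moment}
X_f\mu=(Rf)\,\mu\quad\text{wherever $df$ vanishes on the tangent space to the orbit.}
\end{equation}

Near a $G$-hypersurface $\Sigma$, choose an invariant submersion $F$ with $\Sigma=\{F=0\}$ which induces the coorientation. The field $X=X_F|_\Sigma$ directs the characteristic foliation. With $\beta=\alpha|_\Sigma$ and $c=RF|_\Sigma$, we have on $\Sigma$
\begin{equation}\label{eq:basic}
\mathcal L_X\beta=c\beta,\qquad X_uF=cu-Xu,\qquad g_*X=\chi(g)X,\qquad c\circ g=\chi(g)c .
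\end{equation}

We reserve the word \emph{orbit} for the group and use \emph{trajectory} for vector fields. A \emph{singular orbit} is a $G_+$-orbit $O$ of zeros of $X$. Along it $dF=c\alpha$, so $c\neq0$, and we call $O$ \emph{positive} or \emph{negative} according to the sign of $c$. A trajectory from a negative singular orbit to a positive one is \emph{retrograde}.

We call $O$ \emph{hyperbolic} if the linearization of $X$ on $T_p\Sigma/T_pO$ has no eigenvalue on the imaginary axis. In that case the linearization has a quadratic Lyapunov function. Averaging it over the stabilizer and extending it over a tube around $O$, we obtain a $G_+$-invariant function $\phi_O$ near $O$ with
\begin{equation}\label{eq:local}
d\phi_O=0\ \text{ along }O,\qquad X\phi_O\ge\delta\dist(\cdot,O)^2 .
\end{equation}
In particular $O$ is an isolated set of zeros. Conversely, \eqref{eq:local} says that the Hessian of $\phi_O$ is a strict Lyapunov function for the linearization. It therefore implies that $O$ is hyperbolic, that the Hessian is nondegenerate normal to $O$, and that $X$ is gradient-like for $\phi_O$ near $O$.

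\subsection{Morse hypersurfaces}

Fix a compact invariant set $C\subset M$, and put $K=\Sigma\cap C$. Cut off $X$ away from $K$ so that its flow $\Phi^t$ is complete. In the spirit of Sullivan \cite{Su}, we use the following case of the Hahn--Banach theorem.
\begin{enumerate}
\item[(HB)] A linear subspace of $C^0(K)$ which contains no positive function is annihilated by some probability measure on $K$.
\end{enumerate}

\begin{proposition}\label{prop:morse}
The hypersurface $\Sigma$ is Morse along $C$ provided that:
\begin{enumerate}
\item[(M1)] all singular orbits in $K$ are hyperbolic;
\item[(M2)] every trajectory contained in $K$ converges to a singular orbit in each time direction;
\item[(M3)] there is no cycle of singular orbits joined by nonconstant trajectories contained in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=O_1\cup\dots\cup O_r$ be the union of the singular orbits in $K$. Choose a smooth function $\rho$ on $\Sigma$ which equals $X\phi_{O_i}$ near each $O_i$ and is positive off $N$. Let $\mathcal F$ be the space of smooth functions which near each $O_i$ have the form $a_i+b_i\phi_{O_i}$, with $a_i,b_i$ constant. For $\psi\in\mathcal F$ the function $X\psi/\rho$ extends smoothly over $N$, with value $b_i$ near $O_i$.

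Suppose that one such function is positive on $K$. Then $d\psi=0$ along $N$, and $X\psi\ge\delta\dist(\cdot,N)^2$ near $K$. By \eqref{eq:basic}, both properties pass to $\phi=\int_G\chi(g)\,\psi\circ g\,dg$, which proves (W2).

Otherwise (HB) gives a probability measure $m$ annihilating every $X\psi/\rho$. The locally finite measure $m'=\rho^{-1}m|_{K\setminus N}$ then satisfies $\int X\psi\,dm'=0$ whenever all $b_i$ vanish. Testing with $\psi\in C_c^\infty(\Sigma\setminus N)$ shows that $m'$ is flow-invariant. It is therefore supported on nonconstant trajectories contained in $K$.

By (M3), we can choose $\psi\in\mathcal F$ with all $b_i=0$ and with $a_i<a_j$ whenever such a trajectory runs from $O_i$ to $O_j$. Put $f=X\psi$. By (M2), the flow-invariant functions
\[
J=\int_\R f\circ\Phi^t\,dt,\qquad J^*=\int_\R|f|\circ\Phi^t\,dt
\]
satisfy $0<J\le J^*<\infty$ on the support of $m'$. Fubini's theorem and invariance give
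\[
0=\int f\,dm'=\int_\R\!\int\frac{f\cdot(|f|\circ\Phi^t)}{J^*}\,dm'\,dt=\int|f|\,\frac{J}{J^*}\,dm' .
\]
Every trajectory in the support of $m'$ meets the open set $\{f\ne0\}$, so $m'=0$. Thus $m$ is supported on $N$. Testing with a function for which all $b_i=1$ gives a contradiction.
\end{proof}

\subsection{Retrograde trajectories}

\begin{proposition}\label{prop:convex}
If $\Sigma$ is Morse along $C$, then \textup{(W1)} holds if and only if $K$ contains no retrograde trajectory.
\end{proposition}

\begin{proof}
By \eqref{eq:basic} and averaging, (W1) is equivalent to the existence of a smooth function $u$ with $cu-Xu>0$ on $K$. Such a function has the sign of $c$ at the zeros of $X$, and $Xu<0$ where $u=0$. This excludes retrograde trajectories.

If there is no such $u$, then (HB) gives a probability measure $m$ on $K$ with $\int(Xu-cu)\,dm=0$ for all $u$. Put $w_t=\exp(-\int_0^tc\circ\Phi^s\,ds)$. The operators $u\mapsto w_t\,u\circ\Phi^t$ form a group with generator $X-c$, so they preserve $\int u\,dm$. Hence the support of $m$ is flow-invariant and $\int w_t\,dm=1$ for all $t$. By (W2), each trajectory in the support converges to singular orbits in both directions. Unless it is retrograde, it ends at a negative orbit or starts at a positive one, and then $w_t+w_{-t}\to\infty$ on it as $t\to\infty$. By Fatou's lemma this cannot happen on the whole support.
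\end{proof}

General position is not available equivariantly. We remove retrograde trajectories by monotonicity instead, as in Giroux's crossing lemma in dimension three \cite{Gi00}.

\begin{lemma}\label{lem:shift}
Let $\Sigma$ be Morse along $C$ and Weinstein convex along $A\subset C$. There is a compactly supported invariant function $h\ge0$, vanishing near $A$, such that $\Sigma_t=\{F=th\}$ is Weinstein convex along $C$ for almost every small $t$.
\end{lemma}

\begin{proof}
Let $N$ be the union of the singular orbits in $C$. By Proposition~\ref{prop:convex}, some invariant open neighborhood $A'$ of $A\cup N$ contains no retrograde trajectory. Choose $h$ to vanish near $A\cup N$ and to be positive on $C\setminus A'$. For small $t$, the hypersurface $\Sigma_t$ is Morse along $C$, with the same singular orbits. Since $dh=0$ on $\{h=0\}$, a trajectory of $\Sigma_t$ inside $C\cap\{h=0\}$ is a trajectory of $\Sigma$ inside $A'$. So every retrograde trajectory of $\Sigma_t$ in $C$ meets $\{h>0\}$.

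Let $W^s\subset\Sigma$ be the local stable manifold of a positive orbit in $N$, and let $W^u$ be the local unstable manifold of a negative one \cite{HPS}. Take them so small that $h$ vanishes near them. In forward time the flow has bounded derivative on $W^s$, while it multiplies $\beta$ by a factor tending to infinity. Hence $W^s$ is isotropic, and likewise $W^u$.

Let $\Phi_t^s$ be the contact flow of $F_t=F-th$. For a positive integer $\tau$, put $e(p,t)=\Phi_t^\tau(p)$, on the open subset of $W^u\times\R$ where this is defined. As $W^u$ is isotropic, $e^*\alpha=k\,dt$ for some function $k$. Here $k(p,t)$ is the value at $s=\tau$ of $k_s=\alpha(\p_t\Phi_t^s(p))$, which satisfies
\[
\p_sk_s=\p_t\big(F_t\circ\Phi^s_t\big)+d\alpha(X_{F_t},\p_t\Phi_t^s)=(RF_t)\,k_s-h,\qquad k_0=0 .
\]
So $k(p,t)<0$ if the trajectory from $p$ to $e(p,t)$ meets $\{h>0\}$. Thus a retrograde trajectory of $\Sigma_t$ in $C$ between the two orbits yields $\tau$ and $p$ with $e(p,t)\in W^s$ and $k(p,t)<0$.

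As $W^s$ is isotropic, there is a function $\theta$ on a neighborhood of $W^s$ in $M$ with $\theta=0$ and $d\theta=\alpha$ along $W^s$. At the point $(p,t)$ just found, $d(\theta\circ e)=k\,dt\ne0$. Hence $\{\theta\circ e=0\}$ is a smooth hypersurface near $(p,t)$, and $(p,t)$ is a critical point of the function $t$ on it. By Sard's theorem such values of $t$ form a null set. Take the union over all $\tau$ and all pairs of orbits, and apply Proposition~\ref{prop:convex}.
\end{proof}

\begin{remark}\label{rmk:weinstein}
Suppose that $\Sigma$ is closed and Weinstein convex along itself, with invariant transverse field $X_u$. On $R_\pm=\{\pm u>0\}$ the Liouville form $\beta/u$ has the complete Liouville field $uX/(cu-Xu)$. Since $Xu<0$ near $\{u=0\}$, an exhausting Lyapunov function is $\pm\phi+\kappa(|u|)$, where $\kappa$ is nonincreasing, vanishes outside a small neighborhood of $0$, and tends to infinity at $0$. This Weinstein structure on $R_+\sqcup R_-$ is $G$-invariant.
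\end{remark}

\section{Construction of the plug}\label{sec:plug}

There is no group action in this section.

\subsection{Blocks}

Let $(Y^{2m-1},\eta)$ be a manifold with a contact form, $m\ge1$. Give $Y\times\R_x\times[0,1]_y$ the contact form $\eta+x\,dy$. The characteristic foliation of $\{x=0\}$ is directed by $\p_y$.

\begin{definition}
A \emph{block} over $Y$ consists of an isotopy with compact support in $Y\times\R\times(0,1)$, together with the resulting image $P$ of $\{x=0\}$, such that on $P$:
\begin{enumerate}
\item[(B1)] all zeros of the characteristic field are hyperbolic;
\item[(B2)] in each time direction, every trajectory reaches $\p P$ or converges to a zero;
\item[(B3)] there is no cycle of zeros joined by nonconstant trajectories.
\end{enumerate}
A \emph{crossing} is a possibly broken trajectory from $\{y=0\}$ to $\{y=1\}$. The \emph{relation} $\Rel_P\subset Y\times Y$ is the set of pairs of endpoints of crossings. The \emph{shadow} of the block is the projection of its support to $Y$.
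\end{definition}

By Proposition~\ref{prop:morse}, the foliation of a block is gradient-like near any compact set. The usual compactness of broken gradient trajectories shows that $\Rel_P$ is closed. We use four constructions.
\begin{itemize}
\item \emph{Stacking.} Blocks can be placed one after another by the maps $(x,y)\mapsto(x/a,ay+b)$. Their relations compose.
\item \emph{Reversal.} The map $(x,y)\mapsto(-x,1-y)$ takes a block to one with the transposed relation.
\item \emph{Transport.} If $\psi^*\eta'=e^f\eta$, then the contact map $(q,x,y)\mapsto(\psi(q),e^{f(q)}x,y)$ takes blocks to blocks.
\item \emph{Graphs.} If $f_y(q)$ is compactly supported in $Y\times(0,1)$, then the foliation of $\{x=-f_y(q)\}$ is directed by $\p_y+X_{f_y}$. So the time-one map of any compactly supported contact isotopy is the relation of a block.
\end{itemize}

The goal of the section is the following.

\begin{theorem}\label{thm:plug}
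Let $D$ be a closed ball in the standard contact $\R^{2m-1}$, let $D'\Subset\Int D$ be an open ball, and let $\epsilon>0$. There is a block over $\Int D$ such that:
\begin{enumerate}
\item its isotopy is supported in $\{|x|<\epsilon\}$ and moves points by less than $\epsilon$;
\item every crossing stays within distance $\epsilon$ of a segment $\{q\}\times\{0\}\times[0,1]$ with $q\in D\setminus D'$.
\end{enumerate}
\end{theorem}

\subsection{The elementary block}

Fix $0\le k\le m-1$. Write $w=(w_-,w_+,w_0)\in\R^k\times\R^k\times\C^{m-1-k}$, and let $\lambda_0$ denote the radial Liouville form. The Liouville form and field
\[
\lambda=2w_+\cdot dw_-+w_-\cdot dw_++\lambda_0,\qquad L=-w_-\cdot\p_{w_-}+2w_+\cdot\p_{w_+}+\tfrac12w_0\cdot\p_{w_0}
\]
are those of a Weinstein $k$-handle. In $(\R^{2m-1}_{t,w},dt+\lambda)$, consider the isotropic plane $\Delta=\{t=0,\ w_+=0,\ w_0=0\}$. The next block is an explicit form of the creation of a cancelling pair of zeros; compare \cite[Proposition 12.21]{CE} and the box folds in \cite{BCHH}.

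\begin{lemma}\label{lem:elementary}
There are $r>0$ and a block $P$ over $(\R^{2m-1},dt+\lambda)$ such that every crossing which ends in $\Delta$ starts in $\Delta\cap\{|w_-|>r\}$. With the same $r$, its shadow can be placed in any neighborhood of $\Delta$.
\end{lemma}

\begin{proof}
Let $L^s$ be the flow of $L$. The map
\[
(z,s,t,w)\longmapsto\big((t+e^{-s}z,\,L^{-s}w),\ x=e^{-s}z,\ y=s\big)
\]
pulls $dt+\lambda+x\,dy$ back to $e^{-s}(dz+e^sdt+\lambda)$. It takes $\{z=0\}$ to $\{x=0\}$, induces the identity at the end $s=0$, and preserves $\Delta$ at the end $s=1$. We work in these coordinates, with $0\le s\le1$.

Choose smooth functions as follows.
\begin{itemize}
\item $a(s)\ge0$ has compact support in $(0,1)$. The set $\{a(s)\ge e^s\}$ is an interval $[s_1,s_2]$ on which $a'>0$, and $a-e^s$ has simple zeros at $s_1$ and $s_2$.
\item $b(t)$ is odd, supported in $[-1,1]$ and positive on $(0,1)$, and $b'\le b'(0)=1$.
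\item $\kappa(w)=\kappa_0(|w|/r)$, for a fixed cutoff $\kappa_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\end{itemize}
Let $P$ be the graph $z=-a(s)b(t)\kappa(w)$. Its foliation is directed by the Liouville field of $e^sdt+\lambda-d(ab\kappa)$, namely
\[
X=(1-e^{-s}ab'\kappa)\,\p_s+e^{-s}a'b\kappa\,\p_t+L-ab\,\Xi,\qquad i_\Xi d\lambda=d\kappa .
\]
Put $\theta=|w_+|^2+|w_0|^2-|w_-|^2$, so that $L\theta\ge|w|^2$. The function $ab\,\Xi\theta$ is bounded independently of $r$ and vanishes for $|w|\le r$. We may thus fix $r$ so large that $X\theta>0$ wherever $w\ne0$. Then all zeros, cycles and compact limit sets lie in the invariant strip $\{w=0\}$.

At a zero we have $ab'=e^s$, which forces $s\in[s_1,s_2]$ and $b'>0$. Then $a'b=0$ forces $t=0$. So the zeros are $(s_1,0,0)$ and $(s_2,0,0)$. Their eigenvalues are $1-e^{-s_i}a'(s_i)$ in the $s$-direction, $e^{-s_i}a'(s_i)>0$ in the $t$-direction, and those of $L$. This proves (B1).

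In the strip, the first zero is a saddle and the second is a source. The line $\{t=0\}$ is invariant and contains both zeros and the stable separatrices. Hence the strip contains no cycle, which gives (B3). It contains no closed trajectory either, since one would have to enclose a zero. By the Poincar\'e--Bendixson theorem, every compact invariant subset of the strip lies in the segment joining the two zeros.

A half-trajectory on $P$ which does not reach $\p P$ is bounded, because $X=\p_s+L$ outside a compact set. Its limit set is a connected, chain recurrent subset of that segment, hence a single zero. This proves (B2).

Since $b(0)=0$, the set $\Pi=[0,1]_s\times\Delta$ is invariant. It is tangent to the stable eigenspaces of both zeros, so it contains their stable manifolds. A crossing which ends in $\Delta$ therefore lies entirely in $\Pi$, where
\[
\dot w_-=-w_-,\qquad \dot s=1-e^{-s}a(s)\kappa(w).
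\]
If it started with $|w_-|\le r$, then $\kappa$ would equal $1$ all along it. It could then not traverse $(s_1,s_2)$, where $\dot s<0$.

Finally, the contact dilations $(t,w_-,w_+,w_0)\mapsto(\delta^2t,w_-,\delta^2w_+,\delta w_0)$ fix $\Delta$ pointwise and, as $\delta\to0$, squeeze the shadow towards it.
\end{proof}

\subsection{Total blocking over a nilmanifold}

Take an abelian variety of complex dimension $m-1$, and on it a very ample Hermitian line bundle with translation-invariant curvature. For the rest of the section, $Y$ is the unit circle bundle of the dual line bundle and $\eta$ is its connection form. The Reeb field $R$ generates the circle action. The complex structure $J$ on $\ker\eta$ gives a metric $\eta^2+d\eta(\cdot,J\cdot)$. If $m=1$, then $Y=S^1$.

A holomorphic section defines a function $f=f_1+if_2:Y\to\C$ with $Rf=if$ and with $df\circ J=i\,df$ on $\ker\eta$. This is the integrable model for the sections used by Giroux to construct open books \cite{Gi02}. If $\nabla'$ denotes the component of the gradient in $\ker\eta$, these identities give
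\begin{equation}\label{eq:gradient}
X_{f_1}=f_1R+J\nabla'f_1=\nabla f_2,\qquad \mathcal L_{X_{f_1}}\eta=-f_2\,\eta .
\end{equation}
A basis of sections embeds $Y$ in a complex vector space, and $f_2$ ranges over all real linear functions on that space. So we can choose $f_2$ to be Morse. At a critical point, $-f_2$ is an eigenvalue of the linearization of $\nabla f_2$ by \eqref{eq:gradient}, so $f_2\neq0$ there. If $f_2<0$ at a critical point, the flow expands $\eta$ near it, so its stable manifold is isotropic.

\begin{proposition}\label{prop:total}
There is a finite stack of blocks over $Y$ which has no crossing, and in which each block has its shadow in an embedded open ball.
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_l$ be the critical points with $f_2<0$, in nondecreasing order of $f_2$. The sets $\Lambda_i=W^s(p_1)\cup\dots\cup W^s(p_i)$ are compact. We construct inductively a stack of $i$ blocks whose compact set $I_i\subset Y$ of endpoints of crossings is disjoint from $\Lambda_i$. We start with $I_0=Y$ and $\Lambda_0=\emptyset$.

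The cell $W^s(p_i)$ is a closed isotropic submanifold of $Y\setminus\Lambda_{i-1}$, and $I_{i-1}\cap W^s(p_i)=I_{i-1}\cap\Lambda_i$ is compact. Identify $W^s(p_i)$ with $\Delta$ so that this compact set lies in $\{|w_-|\le r\}$. By the isotropic neighborhood theorem \cite{Ge}, the identification extends to a contact embedding of a tubular neighborhood of $\Delta$ into $Y\setminus\Lambda_{i-1}$. Transport the block of Lemma~\ref{lem:elementary} by this embedding, and append it to the stack. A crossing of the new block which ends in $\Lambda_{i-1}$ is a straight segment, and one which ends in $W^s(p_i)$ starts in $W^s(p_i)\setminus I_{i-1}$. Neither starts in $I_{i-1}$, so $I_i\cap\Lambda_i=\emptyset$.

Put $I=I_l$. Apply the same construction to $-f$ and reverse the result. This gives a second stack, whose crossings start in a compact set $I'$ disjoint from the unstable manifolds of the critical points with $f_2>0$. Let $\psi^t$ be the contact flow of $\nabla f_2$. By compactness, for large $T$ we have
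\[
\psi^T(I)\subset\{f_2>0\},\qquad\psi^{-T}(I')\subset\{f_2<0\},
\]
and so $\psi^{2T}(I)\cap I'=\emptyset$. By the contact fragmentation lemma \cite{Ba}, $\psi^{2T}$ is a finite product of time-one maps of contact isotopies supported in balls. Insert the corresponding graphs between the two stacks.
\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Theorem~\ref{thm:plug}]
The universal cover of $Y$ is the Heisenberg group $(\R_z\times\C^{m-1}_w,dz+\lambda_0)$, which is the standard contact $\R^{2m-1}$. The deck transformations preserve the contact form and cover translations of $\C^{m-1}$. They are therefore isometries for the Carnot--Carath\'eodory distance, which we use below.

Lift the stack of Proposition~\ref{prop:total}, which has, say, $\ell$ layers. Each layer lifts to a locally finite family of translates of a single block, with disjoint shadows. Let $d$ bound the diameters of all these shadows. Apply the contact dilation
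\[
(z,w,x,y)\longmapsto(\delta^2z,\delta w,\delta x,\delta y),
\]
discard the translates whose shadows are not contained in $\Int D$, and extend trivially over $\delta\le y\le1$. The result is a block over $\Int D$. Its isotopy is supported in disjoint sets which shrink to points of $\{x=0\}$ as $\delta\to0$. This gives (1).

Within one layer, a crossing passes over at most one shadow. So the projection of a crossing to $D$ stays within distance $\ell d\delta$ of its starting point $q$. Suppose that $q\in D'$ and that $\delta$ is small. Then the crossing avoids all the discarded shadows, so it gives a crossing of the original stack over $Y$. There is none, and (2) follows.
\end{proof}

\section{Approximation by invariant convex hypersurfaces}\label{sec:approx}

\subsection{Strata of the contact quotient}

We recall singular contact reduction \cite{LW,Wil}, which is the theory of \cite{SL} applied to the symplectization. For a closed subgroup $H\subset G_+$, the \emph{stratum} $S$ consists of the points of $Z$ whose $G_+$-stabilizer is conjugate to $H$. It is a submanifold, whose components may have different dimensions. The map $S\to Q=S/G_+$ is a fiber bundle, and $\alpha|_S$ is the pullback of a contact form on $Q$.

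If $f$ is $G_+$-invariant, then the flow of $X_f$ is $G_+$-equivariant and preserves $Z$ by \eqref{eq:moment}. So $X_f$ is tangent to $S$, and it projects to the contact vector field of the function induced by $f$ on $Q$. In particular, if $\Sigma$ is transverse to $S$, then $X$ projects to the characteristic field $X_Q$ of the hypersurface $\Sigma_Q=(\Sigma\cap S)/G_+$.

\begin{lemma}[Lifting]\label{lem:lift}
Every point of $Q$ has a neighborhood in which each compactly supported isotopy is induced by a $G_+$-equivariant isotopy of $M$ preserving $Z$. The lift is $C^0$-small if the given isotopy is, and it can be supported arbitrarily close to the preimage of the given support.
\end{lemma}

\begin{proof}
Let $O$ be the orbit over the point, and let $d$ be the dimension of $Q$ there. Choose $G_+$-invariant functions $f_1,\dots,f_d$ whose contact vector fields project to a basis of the tangent space. Extend $d$ local coordinates on $Q$, centered at the point, to $G_+$-invariant functions near $O$, and let $\mathcal T$ be their common zero set. Following the flows of the $X_{f_i}$ in turn identifies a neighborhood of $O$ equivariantly with $I^d\times\mathcal T$, for a small interval $I$. The sets $Z$ and $S$ correspond to $I^d\times(Z\cap\mathcal T)$ and $I^d\times O$. An isotopy $\psi_t$ of $I^d$ lifts to $(a,b)\mapsto(\psi_{t\kappa(b)}(a),b)$, where $\kappa$ is an invariant cutoff on $\mathcal T$ equal to $1$ on $O$.
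\end{proof}

Over a zero of $X_Q$, the field $X$ may drift along the orbit, and it may be degenerate normal to $S$. Both defects can be removed without changing $\Sigma_Q$.

\begin{lemma}[Normalization]\label{lem:normal}
Let $\Sigma$ be transverse to $S$, and let $O$ be the orbit over a hyperbolic zero of $X_Q$. There is a $G_+$-equivariant isotopy which preserves $Z$, fixes $S$ pointwise, and makes $O$ a hyperbolic singular orbit. It can be taken arbitrarily $C^0$-small and supported arbitrarily close to $O$.
\end{lemma}

\begin{proof}
The Reeb field of $Q$ is transverse to $\Sigma_Q$ at the zero, so $R$ is transverse to $\Sigma$ along $O$. Near $O$ the Reeb flow gives coordinates in which $\alpha=dz+\beta$. Here $\beta$ is a $G_+$-invariant Liouville form on $\Sigma$, with Liouville field $X/c$, and $O$ lies in the zero level of its moment map.

By the Marle--Guillemin--Sternberg normal form \cite[Section 2]{SL}, a neighborhood of $O$ in $(\Sigma,d\beta)$ is equivariantly symplectomorphic to a neighborhood of $G_+/H$ in
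\[
\mathcal E\times E_0,\qquad\mathcal E=(T^*G_+\times E_1)/\!/H=G_+\times_H\big((\mathfrak g/\mathfrak h)^*\times E_1\big).
\]
Here $E_0\oplus E_1$ is the symplectic slice representation of $H$, with fixed part $E_0$, and $\Sigma\cap S$ corresponds to $(G_+/H)\times E_0$. The canonical form on $T^*G_+$ and the radial form on $E_1$ induce an invariant Liouville form $\lambda_{\mathcal E}$ on $\mathcal E$. Its Liouville field vanishes on $G_+/H$ and has normal eigenvalues $1$ and $\frac12$.

The restriction of $\beta$ to $\Sigma\cap S$ is the pullback of a Liouville form $\beta_Q$ on $E_0$. By hypothesis, its Liouville field has a hyperbolic zero at the origin. The form $\lambda_{\mathcal E}+\beta_Q-\beta$ is closed and invariant, and it restricts to zero on $\Sigma\cap S$. By the relative Poincar\'e lemma it equals $dk$, for an invariant function $k$ vanishing on $\Sigma\cap S$.

Cut off $k$ outside a small neighborhood of $O$, and slide $\Sigma$ along Reeb lines to the graph $z=k$. This isotopy is $C^0$-small, preserves $Z$ and fixes $S$. Near $O$ the new induced form is $\lambda_{\mathcal E}+\beta_Q$, for which $O$ is a hyperbolic singular orbit.
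\end{proof}

\subsection{Induction over the strata}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the part of $C$ near $\Sigma$ matters. We may therefore replace $M$ by an invariant neighborhood of $\Sigma\cap C$, after intersecting $A$ and $C$ with a smaller compact one. In particular, we assume that $F$ is globally defined and that there are finitely many strata. All isotopies below are equivariant, as small as we wish, and supported away from $A$. We transport $F$ by each of them.

\step{1}{Transversality to the strata.}
Near $A$, transversality follows from (W1), because an invariant contact vector field is tangent to the strata. Replace $F$ by $F-t\kappa$, where $t$ is a small regular value of $F$ on every stratum, and $\kappa$ is an invariant cutoff vanishing near $A$ and equal to $1$ near the rest of $C$. Now $\Sigma$ is transverse to the strata along $C$. We omit this perturbation if $\Sigma$ was transverse to begin with. It is the only one which need not preserve $Z$.

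At each point of $\Sigma\cap C$, some $X_f$ with $f$ invariant under $G_+$ is positively transverse to $\Sigma$. A partition of unity and averaging give an invariant field $V$, transverse to $\Sigma$ along $C$, such that $V\mu$ is a function times $\mu$. Trajectories of $V$ which meet $Z$ remain in $Z$. Shrink $M$ so that $V$ is transverse to all of $\Sigma$, and transport $V$ by the later isotopies. Then $\Sigma$ stays transverse to the strata. Moreover, every $C^\infty$-small invariant perturbation of $\Sigma$ is realized by an isotopy preserving $Z$, namely by sliding along $V$.

\step{2}{The inductive statement, and the zeros on the next stratum.}
Merge any two strata which are exchanged by $G$. Order the resulting sets $S_1,S_2,\dots$ with larger stabilizers first, so that each $S_1\cup\dots\cup S_j$ is closed. We make $\Sigma$ Morse along the compact sets
\[
B_j=A\cup\big(C\cap(S_1\cup\dots\cup S_j)\big)
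\]
by induction on $j$, starting from $B_0=A$. Write $B=B_{j-1}$, $S=S_j$ and $Q=S/G_+$, and let $\bar C$ be the image of $C\cap S$, which is closed in $Q$. If $G\ne G_+$, then $G/G_+$ acts on $Q$ by an involution $\iota$ which changes the signs of $X_Q$ and $c$. If $G=G_+$, all references to $\iota$ are to be ignored.

Choose a compact invariant neighborhood $U$ of $B$ along which $\Sigma$ is Morse, with function $\phi$, and whose singular orbits all lie in $B$. The set $(C\cap S)\setminus\Int U$ is compact. By a $C^\infty$-small perturbation of $\Sigma_Q$, supported away from the image of $B$, make all zeros of $X_Q$ in the image of this set hyperbolic. This is a generic condition \cite[Section 3.1]{EP}. Since $c\ne0$ at zeros, we can perturb inside $\{c>0\}$ and copy the perturbation by $\iota$. Extend the change of defining function invariantly to $M$, with support away from $B$. If it is small, $\Sigma$ remains Morse along $U$.

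The finitely many orbits over these zeros lie outside $U$, since $X\phi>0$ on $(\Sigma\cap U)\setminus B$. Apply Lemma~\ref{lem:normal} to them. Here and below, when $G\neq G_+$, we treat one member of each $\iota$-pair and conjugate by an element of $G\setminus G_+$ to treat the other. Add small neighborhoods of these orbits to $U$. Extend $\phi$ over them using \eqref{eq:local}, and then to a $G_+$-invariant function on $\Sigma$.

Let $T\subset\Sigma_Q$ be the image of $(\Sigma\cap C\cap S)\setminus\Int U$. It is a compact subset of the open $\iota$-invariant set $\Omega\subset\Sigma_Q$ obtained by removing the zeros of $X_Q$ and the image of $B\cap S$.

\step{3}{A symmetric barricade.}
We claim that there are finitely many disjoint flow boxes $D_i\times[0,1]\subset\Omega$, permuted freely by $\iota$, with the following properties. Each $D_i$ is a Darboux ball in a transversal, and each box lies in a neighborhood as in Lemma~\ref{lem:lift}. Furthermore, for some open balls $D_i'\Subset\Int D_i$, the forward trajectory of each point of $T$ reaches a \emph{core} $D_i'\times(0,1)$ without leaving $\Omega$.

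Since $\iota$ reverses $X_Q$, it fixes no arc of a trajectory pointwise. So there are finitely many small flow boxes $N\times[0,1]\subset\Omega$, each disjoint from its $\iota$-image, and compact sets $N'\subset\Int N$, such that every point of $T$ flows inside $\Omega$ to some $N'\times\{0\}$. We choose transverse walls in these boxes, one box at a time. For $q\in N'$, the segment $\{q\}\times[0,1]$ meets the walls already chosen in a finite set. Hence there is a Darboux ball $D$ around $q$ such that $D\times\{y\}$ misses them for all $y$ in some interval. Cover $N'$ by finitely many smaller open balls $D'$, place the corresponding walls $D\times\{y\}$ at distinct heights, and add their $\iota$-images. At the end, thicken all the walls slightly. This proves the claim.

Let $p\in T$ lie outside the cores, and take a thin flow box around its trajectory up to a point of a core. In this box there is a compactly supported function $\psi_p$ which rises along the flow near $p$ and falls only inside that core. Thus $X_Q\psi_p>0$ at $p$, and $X_Q\psi_p\ge0$ outside the cores. Add to $\phi$ a large multiple of a suitable finite sum of the $\psi_p$, and call the result $\bar\phi$. Then
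\begin{equation}\label{eq:increase}
X_Q\bar\phi>0\quad\text{on }\Sigma_Q\cap\bar C,\text{ except at zeros and in the cores.}
\end{equation}
The added function has compact support in $\Omega$. So $\bar\phi$ defines a continuous function on $(\Sigma\cap B_j)/G_+$, equal to $\phi$ over $B$.

\step{4}{Installing the plugs.}
The germ of a contact structure along a hypersurface is determined, up to a diffeomorphism fixing the hypersurface, by the positive conformal class of the induced $1$-form \cite[Section 3.1]{EP}. Hence a neighborhood of each box in $Q$ is contactomorphic to a neighborhood of $D_i\times\{0\}\times[0,1]$ in the model of Section~\ref{sec:plug}. Install the block of Theorem~\ref{thm:plug} with parameter $\epsilon$, symmetrically under $\iota$. Lift the isotopies by Lemma~\ref{lem:lift}, and apply Lemma~\ref{lem:normal} over each new zero. All of this is done away from $B$ and from the orbits normalized in Step 2. The function $\bar\phi$ remains defined outside the plugs and on their boundaries.

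We claim that for some $\delta>0$ and all small $\epsilon$, every crossing of a plug which is contained in $\bar C$ raises $\bar\phi$ by at least $\delta$. Otherwise, by Theorem~\ref{thm:plug}(2), a sequence of such crossings with $\epsilon\to0$ converges to a segment $\{q\}\times[0,1]$ with $q\notin D'_i$ and $\bar\phi(q,1)\le\bar\phi(q,0)$. This segment lies in $\bar C$ and misses all the cores, contradicting \eqref{eq:increase}. Fix such an $\epsilon$.

\step{5}{Verification of \textup{(M1)--(M3)} along $B_j$.}
A singular orbit in $B_j$ either lies in $B$ or has been normalized, so (M1) holds. Note also that every zero of $X_Q$ in $\bar C$ now lies under a singular orbit.

A trajectory contained in $B_j$ stays in one stratum, so it lies in $B$ or in $C\cap S$. Outside the plugs, $\bar\phi$ strictly increases along it unless it is constant. Each crossing of a plug raises $\bar\phi$ by at least $\delta$. Since $\bar\phi$ is bounded, in each time direction the trajectory eventually stays inside one plug or outside all of them. In the first case it converges to a singular orbit by (B2). In the second case $\bar\phi$ is constant on its limit set, which must therefore lie in a singular orbit. This proves (M2).

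By (B3), a cycle cannot lie in a single plug. It is therefore made of arcs outside the plugs and of crossings, each of which raises $\bar\phi$. This is impossible, so (M3) holds.

By Proposition~\ref{prop:morse}, $\Sigma$ is Morse along $B_j$. At the end of the induction it is Morse along $C$, and Lemma~\ref{lem:shift} completes the proof.
\end{proof}

\section{Obstructions to invariant convexity}\label{sec:obstructions}

\subsection{Away from the zero level}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Sigma$ be a nonempty closed invariant convex hypersurface, and choose $u$ with $cu-Xu>0$. By \eqref{eq:moment}, $X\mu=c\mu$. If $\Sigma$ missed $Z$, we would have
\[
X\big(u/|\mu|\big)=(Xu-cu)/|\mu|<0
\]
everywhere, which is impossible at a maximum. So $\Sigma$ meets $Z$.

Now take an orbit in the given open set which is disjoint from $Z$. It has positive codimension, since $M$ is connected and the action is not transitive. The boundary of a thin invariant tube around it is a closed $G$-hypersurface, and all nearby hypersurfaces miss $Z$. This proves the first assertion.

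If $\dim G>0$, then some $\zeta_M$ is a nonzero contact vector field. Its Hamiltonian is nonzero, so $Z\neq M$. Together with Theorem~\ref{thm:finite}, this proves the second assertion.
\end{proof}

\subsection{The camel obstruction}

Let $n\ge2$ and $\mathcal W=\{w\in\C^n:\Ima w_1=0,\ |w|\ge1\}$. Fix closed round balls $B_\pm\subset\{\pm\Ima w_1>0\}$ of radius $2$, with centers $a_\pm$. The symplectic camel theorem \cite{EG,Vi} (see also \cite{MT}) states that the translations $w\mapsto a_\pm+w$ cannot be joined by a smooth path of symplectic embeddings of $\{|w|\le2\}$ into $\C^n\setminus\mathcal W$.

\begin{proof}[Proof of Theorem~\ref{thm:camel}]
Write points of $M=S^{2n+1}$ as $(z_0,z')$, and let the circle rotate $z_0$. With $\alpha=\lambda_0|_M$ we have $\mu=\frac12|z_0|^2$, so $Z=\{z_0=0\}$ is the fixed set. The map $\pi(z_0,z')=z'/|z_0|$ presents $M\setminus Z$ as a trivial circle bundle over $\C^n$, and
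\[
\alpha/|z_0|^2=\tfrac12\,d\arg z_0+\pi^*\lambda_0 .
\]
The round ball $D_0=\{\Ima z_1\ge\frac12\}$ is invariant. Its boundary is the standard Weinstein convex sphere, whose foliation runs from one source to one sink. It is disjoint from the closure $\widehat{\mathcal W}$ of $\pi^{-1}(\mathcal W)$.

Since $\C^n\setminus\mathcal W$ is connected, it has a compactly supported smooth isotopy which moves the interior of $\pi(D_0\setminus Z)$ over both balls $B_\pm$. Lift this isotopy equivariantly, and let $D$ be the image of $D_0$. Then
\begin{equation}\label{eq:domain}
D\cap\widehat{\mathcal W}=\emptyset,\qquad\pi^{-1}(B_\pm)\subset\Int D .
\end{equation}
We show that $\p D$ is the required sphere.

An invariant convex hypersurface sufficiently close to $\p D$ would bound a connected invariant domain $D'$ which also satisfies \eqref{eq:domain}. By averaging, there is an invariant contact vector field $v$ on $M$ pointing into $D'$ along the boundary. By \eqref{eq:moment} it preserves $\alpha/|z_0|^2$, so it projects to a symplectic vector field on $\C^n$. Let $v_0$ generate the flow
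\[
(z_0,z')\longmapsto(z_0,e^{t/2}z')\big/\big|(z_0,e^{t/2}z')\big|
\]
on $M$. It projects to the radial Liouville field. For large $\kappa$, the invariant field $v_0+\kappa v$ points into $D'$. It is complete and tangent to $Z$, so it projects to a complete flow $L^\tau$ on $\C^n$ with $(L^\tau)^*d\lambda_0=e^\tau d\lambda_0$. For $\tau\ge0$ this flow maps the open set $\Omega=\pi(\Int D'\setminus Z)$ into itself. The set $\Omega$ misses $\mathcal W$, and it is connected because $Z$ has codimension two.

The maps
\[
e_{a,\tau}(w)=L^\tau(a+e^{-\tau/2}w),\qquad|w|\le2,\quad\tau\ge0,
\]
are symplectic embeddings. They take values in $\Omega$ whenever the ball of radius $2e^{-\tau/2}$ about $a$ lies in $\Omega$. Start from $(a_-,0)$ and increase $\tau$ to a large value. Then move $a$ to $a_+$ along a path in $\Omega$, and return $\tau$ to $0$. The resulting path of embeddings contradicts the camel theorem.
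\end{proof}

\subsection{Symmetries which exchange the sides}

\begin{example}\label{ex:sides}
Let $(Y^{2n-1},\eta)$ be closed and connected, with $n\ge2$. The involution $g(q,x,y)=(q,-x,-y)$ of $Y\times\R\times(\R/2\pi\mathbb Z)$ preserves $\eta+x\,dy$ and exchanges the sides of $\Sigma=\{x=0\}$. We claim that no invariant hypersurface $\Sigma'$ isotopic to $\Sigma$ is Weinstein convex.

Indeed, $\Sigma'$ separates the two ends, which $g$ exchanges. So $\Sigma'$ contains the fixed set, which consists of two copies of $Y$. If $v$ is a contact vector field transverse to $\Sigma'$, then so is $v-g_*v$, and the Hamiltonian of the latter vanishes on the fixed set. The dividing set is therefore disconnected. But a connected Weinstein domain of dimension at least four has connected boundary, so a connected Weinstein convex hypersurface has a connected dividing set.
\end{example}

\section{Orbifolds and real contact manifolds}\label{sec:applications}

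\begin{proof}[Proof of Corollary~\ref{cor:orbifold}]
The orthonormal frame bundle $P$ of the orbifold is a manifold. The group $G=O(2n+1)$ acts on it with finite stabilizers, and $P/G$ is the orbifold. Let $\alpha_0$ be the pullback of a contact form, and let $\vartheta$ be a connection form. The invariant form
\[
\alpha=\alpha_0+\langle\nu,\vartheta\rangle\qquad\text{on }P\times\mathfrak g^*_\nu
\]
is contact on an invariant neighborhood $M$ of $P\times\{0\}$. Its moment map is $\nu$, so $Z=P$.

Let $\Sigma\subset M$ be the preimage of the given hypersurface. It is transverse to the strata of $Z$, because an invariant vector field on $P$ transverse to $\Sigma\cap P$ is tangent to them. Apply Theorem~\ref{thm:main}, with $C$ a compact invariant neighborhood of $\Sigma\cap P$ in $P$. The isotopy preserves $P$, so it descends to the orbifold. The transverse contact vector field, the characteristic field and the function $\phi$ also descend. The charts of the orbifold are slices in $P$, and restricting \eqref{eq:local} to these slices shows that (W2) holds in the quotient.
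\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Apply Theorem~\ref{thm:finite} to $G=\{1,\iota\}$. The Hamiltonian of the invariant transverse field satisfies $u\circ\iota=-u$. So $\iota$ exchanges $R_+$ and $R_-$, and it matches their Weinstein structures by Remark~\ref{rmk:weinstein}. For the last assertion, apply this to the deck transformation of the coorientation double cover.
\end{proof}

\begin{thebibliography}{BCHH}

\bibitem[Ba]{Ba} A. Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.

\bibitem[BCHH]{BCHH} J. Breen, A. Christian, K. Honda and Y. Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem[Ch]{Ch} J. Chaidez, \emph{Robustly non-convex hypersurfaces in contact manifolds}, arXiv:2406.05979.

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

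\bibitem[EG]{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. 52, Part 2 (1991), 135--162.

\bibitem[EP]{EP} Y. Eliashberg and D. Pancholi, \emph{Honda--Huang's work on contact convexity revisited}, arXiv:2207.07185.

\bibitem[Ge]{Ge} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gi91]{Gi91} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem[Gi00]{Gi00} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem[Gi02]{Gi02} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM 2002, Vol. II, 405--414.

\bibitem[He]{He} D. Herr, \emph{Open books on contact three orbifolds}, Ph.D. thesis, University of Massachusetts Amherst, 2013.

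\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[LW]{LW} E. Lerman and C. Willett, \emph{The topological structure of contact and symplectic quotients}, Int. Math. Res. Not. (2001), 33--52.

\bibitem[MT]{MT} D. McDuff and L. Traynor, \emph{The $4$-dimensional symplectic camel and related results}, London Math. Soc. Lecture Note Ser. 192 (1993), 169--182.

\bibitem[\"OS]{OS} F. \"Ozt\"urk and N. Salepci, \emph{There is a unique real tight contact $3$-ball}, arXiv:0912.5231.

\bibitem[SL]{SL} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991), 375--422.

\bibitem[Su]{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

\bibitem[Vi]{Vi} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

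\bibitem[Wil]{Wil} C. Willett, \emph{Contact reduction}, Trans. Amer. Math. Soc. 354 (2002), 4245--4260.

\bibitem[Wi]{Wi} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\end{thebibliography}

\end{document}
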